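\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\XS}{\mathcal{X}_S}
\newcommand{\CS}{\mathcal{C}_S}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Classifying surface group amalgams]{A short proof of the commensurability classification of hyperbolic surface group amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glue two closed orientable surfaces of genus at least two along an essential simple closed curve in each. Stark classified the fundamental groups of such spaces up to abstract commensurability. We give a short, self-contained proof of this classification. We read the decomposition of a finite cover into surfaces from one cohomology group, in place of Lafont's topological rigidity theorem, and we obtain the commensurability invariant from the vanishing of one sum of squares. The covers we use for the converse also give a short proof of Stark's theorem that the universal covers of all these spaces are bilipschitz equivalent.
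\end{abstract}

\maketitle

\section{Introduction}

Two groups are \emph{abstractly commensurable} if some finite-index subgroup of one is isomorphic to a finite-index subgroup of the other. For finitely generated groups this relation implies quasi-isometry, and one would like to know how much finer it is. Among closed hyperbolic surface groups, each relation has a single class. The two relations come apart as soon as a pair of surfaces is glued along a curve.

Following Stark \cite{stark}, we write $\XS$ for the class of spaces $S\cup_{\gamma=\gamma'}S'$, where $S$ and $S'$ are closed orientable surfaces of genus at least two and $\gamma\subset S$ and $\gamma'\subset S'$ are essential simple closed curves. We write $\CS$ for the class of their fundamental groups. The purpose of this paper is to give simpler proofs of Stark's classification theorems for $\CS$.

\subsection{The two classifications}

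If $\gamma$ separates $S$ into subsurfaces $P$ and $P'$ with $|\chi(P)|\geq|\chi(P')|$, put $t(\gamma)=\chi(P)/\chi(P')$. If $\gamma$ does not separate, put $t(\gamma)=1$. The main result of \cite{stark} is the following; it is Theorem 3.3.3 there.

{\bf Theorem \ref{classification}.} {\it Groups $G_1,G_2\in\CS$ are abstractly commensurable exactly when they can be written as $G_i\cong\pi_1(S_i\cup_{\gamma_i=\gamma_i'}S_i')$ for spaces in $\XS$ satisfying
\[
\text{\rm (a)}\ \ \frac{\chi(S_1)}{\chi(S_1')}=\frac{\chi(S_2)}{\chi(S_2')},\qquad
\text{\rm (b)}\ \ t(\gamma_1)=t(\gamma_2),\qquad
\text{\rm (c)}\ \ t(\gamma_1')=t(\gamma_2').
\]}

By contrast, $\CS$ has only one quasi-isometry class. Stark proves this in the following form \cite[Theorem 4.3.1]{stark}.

{\bf Theorem \ref{bilipschitz}.} {\it For any $X_1,X_2\in\XS$, with metrics that are hyperbolic on each surface, the universal covers $\wt X_1$ and $\wt X_2$ are bilipschitz homeomorphic.}

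Our proofs use covering spaces, the classification of surfaces, the Bass--Serre tree of a graph of spaces, and compactly supported cohomology. No result of \cite{stark}, and no rigidity or JSJ theorem, is assumed.

\subsection{Relation to earlier proofs}

The hard direction of Theorem \ref{classification} is the necessity of the conditions. Stark's proof follows Crisp--Paoluzzi \cite{cp} and Malone \cite{malone}. It first passes to covers of a special form with equal Euler characteristic. It then applies Lafont's topological rigidity theorem \cite{lafont}, which rests on an analysis of the boundary at infinity. Finally, it matches the subsurfaces by induction, beginning with those of least Euler characteristic. Dani--Stark--Thomas \cite{dst} adapt the induction to spaces of unequal Euler characteristic, and they also rely on Lafont's theorem.

We replace these steps by two short arguments. The first shows that the pieces of the universal cover are the nonzero elements of $H^2_c(\,\cdot\,;\F_2)$ with large stabilizer. Its consequence, Lemma \ref{rigidity}, is known: it follows from \cite{lafont}, or from Bowditch's JSJ theorem \cite{bowditch}. The second is an identity, equation \eqref{squares}, that applies to arbitrary finite covers and matches all the subsurfaces at once. We have not found either argument in the literature.

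The reformulation of (a)--(c) by a quadruple of integers is due to Stark \cite[Section 5.1]{stark}. For sufficiency we use covers of the same shape as those in \cite[Lemma 3.3.1]{stark}, with an additional step to account for orientations. The surface covers we need are special cases of a lemma of Neumann \cite[Lemma 3.2]{neumann}. We construct them directly, by the classical device of writing a permutation as a product of two full cycles.

Stark proves Theorem \ref{bilipschitz} by recursively building isomorphic tilings. Malone \cite{malone} had obtained the quasi-isometry statement from the theorem of Behrstock--Neumann on fattened trees \cite{bn}. We keep the Behrstock--Neumann scheme of extending a map over one piece at a time, but our extensions are just lifts of diffeomorphisms between compact surfaces. Covers with unequal boundary degrees, which make this possible, were used for another purpose by Stark--Woodhouse \cite{sw}.

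\subsection{Outline}

Section 2 introduces weights and constructs covers of surfaces. Theorem \ref{classification} is proved in Section 3. Theorem \ref{bilipschitz} is proved in Section 4, which is independent of Section 3.

\section{Chambers, weights, and covers of surfaces}

Let $X\in\XS$. The curve along which the surfaces are glued is the \emph{singular curve}, and cutting $X$ along it yields the \emph{chambers} of $X$. Each chamber $P$ is a compact orientable surface of positive genus, and its number $b(P)$ of boundary circles is $1$ or $2$. There are four boundary circles in all, which we call the \emph{sides} of $X$.

\begin{defn}
The \emph{weight} of a chamber $P$, and of each of its sides, is the positive integer $w(P)=|\chi(P)|/b(P)$. The multiset of weights of the four sides is denoted $w(X)$. Its sum is $|\chi(X)|$.
\end{defn}

A cover $Z$ of $X$ has singular curves and chambers in the same way. Its \emph{incidence graph} $\Gamma(Z)$ has a vertex for each singular curve and each chamber. For each boundary component of a chamber it has an edge, joining that chamber to the singular curve on which the component lies. The four edges at a singular curve lie over the four sides of $X$, one over each.

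The singular curves of the universal cover $\wt X$ are called \emph{lines}. By the theory of graphs of spaces \cite{scottwall}, $\wt X$ is contractible, $T=\Gamma(\wt X)$ is a tree, and $\Gamma(Z)=\pi_1(Z)\backslash T$ for any connected finite cover $Z$. In $\pi_1(Z)$, the stabilizer of a line is infinite cyclic. The stabilizer of a chamber is the fundamental group of its image chamber $A$ in $Z$, and so is free of rank $1-\chi(A)\geq 2$.

We use the classification of surfaces in the following form. If two compact connected oriented surfaces have equal Euler characteristic, then every orientation-preserving homeomorphism between their boundaries extends over the surfaces. The same holds for diffeomorphisms.

\begin{lemma}\label{covers}
Let $P$ be a chamber of $X$, and let $u=(u_1)$ or $u=(u_1,u_2)$ be a list of positive integers with sum $N$. There is a connected cover $P_u\to P$ with $|\chi(P_u)|=2Nw(P)$ whose boundary consists of a pair of circles of degree $u_j$ for each $j$. Each pair maps onto all of $\partial P$.
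\end{lemma}

\begin{proof}
Write $\pi_1(P)$ with generators $x_1,y_1,\dots,x_g,y_g$ and boundary loops $\beta_j$, subject to the relation $\prod[x_j,y_j]=\prod\beta_j$. We give a transitive action on $2N/b(P)$ letters in which $x_j$ and $y_j$ act trivially for $j\geq2$. The boundary degrees of the resulting cover are the cycle lengths of the $\beta_j$.

If $b(P)=2$, let $x_1$ be an $N$-cycle, let $y_1$ be trivial, and let $\beta_1=\beta_2^{-1}$ have cycle lengths $u_j$.

If $b(P)=1$, let $\tau$ have cycle lengths $2u_j$. Let $\rho$ be trivial if $\tau$ has one cycle, and otherwise a transposition joining its two cycles. Both $\tau\rho$ and $\rho\tau$ are $2N$-cycles. So we may take $x_1=\tau\rho$ and choose $y_1$ with $y_1x_1^{-1}y_1^{-1}=\rho\tau$. Then $\beta_1=[x_1,y_1]=\tau^2$ has two cycles of length $u_j$ for each $j$.
\end{proof}

\section{Abstract commensurability in $\CS$}

Throughout this section $X_1,X_2\in\XS$. We show that their fundamental groups are abstractly commensurable exactly when $w(X_1)$ and $w(X_2)$ are proportional, and then translate this into conditions (a)--(c).

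\subsection{Finite covers and their incidence graphs}

\begin{lemma}\label{rigidity}
Let $Z_1\to X_1$ and $Z_2\to X_2$ be connected finite covers with isomorphic fundamental groups. Then there is an isomorphism $\Gamma(Z_1)\to\Gamma(Z_2)$ taking each chamber to a chamber of the same Euler characteristic.
\end{lemma}

\begin{proof}
Let $Z$ be either cover, let $H=\pi_1(Z)$, and let $T=\Gamma(\wt Z)$. The $H$-module $D=H^2_c(\wt Z;\F_2)$ depends only on $H$. Indeed, a homotopy equivalence of compact aspherical complexes lifts to an equivariant proper homotopy equivalence of universal covers. It suffices to recover from $D$ the $H$-tree $T$, with its two types of vertices, since the quotient is $\Gamma(Z)$ and the chamber stabilizers determine the Euler characteristics.

Triangulate $Z$. Then $D$ consists of the finite sums of triangles of $\wt Z$, modulo the coboundaries of edges. The edges interior to a chamber identify all of its triangles. An edge on a line $\ell$ then kills the set $\sigma_\ell$ of the four chambers at $\ell$. Thus $D$ is the space of finite sets of chambers, added by symmetric difference, modulo the span of the $\sigma_\ell$. Call the four components of $T-\ell$ the \emph{branches} at $\ell$. We use one observation.

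\begin{itemize}
\item[$(*)$] If $\Lambda$ is a finite set of lines and $\ell\in\Lambda$, then $\sum_{m\in\Lambda}\sigma_m$ meets every branch at $\ell$.
\end{itemize}

To see this, fix a branch $B$ and take a line $m\in\Lambda\cap(B\cup\{\ell\})$ farthest from $\ell$. A chamber of $B$ just beyond $m$ is adjacent to no other line of $\Lambda$, so it appears in the sum.

Two distinct lines have six disjoint branches. By $(*)$, then, the only nonempty sets of at most four chambers that vanish in $D$ are the $\sigma_\ell$. Hence the chambers are distinct nonzero elements of $D$, and the lines correspond to the sets of four chambers with sum zero. It remains to recognize the chambers. We claim that \emph{they are the nonzero elements of $D$ whose stabilizers are not virtually cyclic}.

Chambers have this property. Suppose $\xi\in D$ is neither zero nor a chamber. For a finite set $F$ of chambers, let $L(F)$ be the finite set of lines at which $F$ meets more than one branch. Choose $F$ representing $\xi$ with $|L(F)|$ as small as possible. Since $|F|\geq2$, the set $L(F)$ is nonempty.

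Let $h\in H$ fix $\xi$, so that $F+hF=\sum_{\ell\in\Lambda}\sigma_\ell$ for some finite set $\Lambda$. By $(*)$, we have $\Lambda\subset L(F)\cup L(hF)$. Consider the representative
\[
F'\;=\;F+\sum_{\ell\in\Lambda\cap L(F)}\sigma_\ell\;=\;hF+\sum_{\ell\in\Lambda\setminus L(F)}\sigma_\ell
\]
of $\xi$. If a branch at some line contains $F$, then it contains every $\ell\in L(F)$, hence the four chambers at each such $\ell$, and hence $F'$. So $L(F')\subset L(F)$. The second expression for $F'$ likewise gives $L(F')\subset L(hF)=hL(F)$. By minimality, $L(F)=L(F')=hL(F)$. Thus the stabilizer of $\xi$ permutes a nonempty finite set of lines, and it is virtually cyclic.
\end{proof}

\subsection{Proportionality of the weights}

\begin{prop}\label{necessary}
Let $p_i:Z_i\to X_i$ be connected covers of finite degree $d_i$, for $i=1,2$. If $\pi_1(Z_1)\cong\pi_1(Z_2)$, then $d_1w(X_1)=d_2w(X_2)$.
\end{prop}

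\begin{proof}
Identify the two incidence graphs by Lemma \ref{rigidity}. For a singular curve $c$, let $m_i(c)=\deg(p_i|_c)/d_i$, so that $\sum_c m_i(c)=1$. For a chamber $A$, let
\[
m_i(A)=\sum_{c\sim A}m_i(c)\qquad\text{and}\qquad k_i(A)=d_i\,w(p_i(A)).
\]
Here and below, a sum over neighbors has one term for each edge. If $A$ covers $P=p_i(A)$ with degree $e$, then $e\,b(P)=d_im_i(A)$. Therefore
\begin{equation}\label{area}
|\chi(A)|=k_i(A)\,m_i(A)\qquad(i=1,2).
\end{equation}
Around every singular curve, the four values of $k_j$ form the multiset $d_jw(X_j)$. So for all $i,j\in\{1,2\}$,
\[
\sum_A k_j(A)\,m_i(A)=\sum_c m_i(c)\sum_{A\sim c}k_j(A)=d_j|\chi(X_j)|.
\]
The right side does not depend on $i$. Combining this with \eqref{area} gives
\begin{equation}\label{squares}
0=\sum_A\bigl(k_1(A)-k_2(A)\bigr)\bigl(m_2(A)-m_1(A)\bigr)
=\sum_A|\chi(A)|\,\frac{\bigl(k_1(A)-k_2(A)\bigr)^2}{k_1(A)\,k_2(A)}.
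\end{equation}
Hence $k_1(A)=k_2(A)$ for every $A$. Now read off the four values around any singular curve.
\end{proof}

\subsection{Common covers and the classification}

\begin{prop}\label{sufficient}
If $n_1w(X_1)=n_2w(X_2)$ for positive integers $n_1$ and $n_2$, then $X_1$ and $X_2$ have a common finite cover.
\end{prop}

\begin{proof}
For each chamber $P$ of $X_i$, take $b(P)$ copies of the cover $P_{(n_i)}$ from Lemma \ref{covers}. This gives four surfaces $A_1,\dots,A_4$, each with two boundary circles. Let $c$ and $c'$ be oriented circles covering the singular curve with degree $n_i$. Attach one boundary circle of each $A_j$ to $c$ and the other to $c'$, compatibly with the projections. When $b(P)=2$, attach the two copies in opposite ways. Then each side of $X_i$ is covered exactly once along $c$ and once along $c'$, so the result is a cover $Y_i\to X_i$.

The numbers $|\chi(A_j)|$ form the multiset $2n_iw(X_i)$. We may therefore index the chambers so that the $j$th chambers of $Y_1$ and $Y_2$ are homeomorphic. It remains to match orientations.

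Orient $A_j\subset Y_i$ so that $\partial A_j=c+\epsilon_{ij}c'$ with $\epsilon_{ij}=\pm1$, and put $\delta_j=\epsilon_{1j}\epsilon_{2j}$. Form a double cover of each $Y_i$ from copies $c_s$, $c'_s$, and $A_{j,s}$, for $s=\pm1$, attached so that
\[
\partial A_{j,s}=c_s+\epsilon_{ij}\,c'_{s\delta_j}.
\]
In the double cover of $Y_1$, reverse the orientations of $c_{-1}$, $c'_{-1}$, and all the $A_{j,-1}$. This replaces $\epsilon_{1j}$ by $\epsilon_{1j}\delta_j=\epsilon_{2j}$ in the displayed formula. The two double covers now consist of homeomorphic oriented surfaces attached in the same pattern with the same signs. By the classification of surfaces, an orientation-preserving identification of their singular curves extends over every chamber. Any component is a common cover.
\end{proof}

{\bf Remark:} The last step cannot be omitted. The surface $A_j\cup A_k\subset Y_i$ is orientable exactly when $\epsilon_{ij}=\epsilon_{ik}$. All four signs agree if both glued curves separate, but not if exactly one does. So equal Euler characteristics do not force $Y_1\cong Y_2$, a point passed over in the proof of \cite[Theorem 3.3.3]{stark}.

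\begin{thm}\label{classification}
Let $G_i\cong\pi_1(X_i)$ with $X_i\in\XS$, for $i=1,2$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item The groups $G_1$ and $G_2$ are abstractly commensurable.
\item The multisets $w(X_1)$ and $w(X_2)$ are proportional.
\item The groups can be written as $G_i\cong\pi_1(S_i\cup_{\gamma_i=\gamma_i'}S_i')$ for spaces in $\XS$ satisfying conditions {\rm(a)}, {\rm(b)}, and {\rm(c)} of Section 1.1.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{necessary} shows that (1) implies (2).

To express a space in $\XS$ as a union $S\cup S'$ is to divide its four sides into two pairs, where two sides of the same chamber must be paired together. If a pair has weights $k\geq k'$, then its closed surface has $|\chi|=k+k'$ and its curve has $t=k/k'$. So (a)--(c) say precisely that a single rescaling carries the two pairs of weights of one space to the corresponding pairs of the other. In particular, (3) implies (1), by Proposition \ref{sufficient} applied to the spaces in (3).

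Assume (2), and rescale so that the multisets are equal. If one of the spaces has four chambers, then its sides may be paired in any way, and we copy the pairing of the other space. Otherwise $X_1$ has a pair with weights $\{k,k\}$ and $X_2$ has a pair with weights $\{l,l\}$. If $k=l$, then the remaining pairs also agree. If $k\neq l$, then the multiset is $\{k,k,l,l\}$, and both pairings are $\{k,k\},\{l,l\}$. Thus (3) holds after labeling the surfaces accordingly.
\end{proof}

\section{Quasi-isometry in $\CS$}

Let $X_1,X_2\in\XS$ have metrics that are \emph{hyperbolic on each surface}. This means that the two surfaces are hyperbolic and are glued by an isometry of closed geodesics. Covers carry the lifted path metrics. Along singular curves and lines over $X_i$, we measure length in units of the length of the singular curve of $X_i$. A circle of degree $u$ then has length $u$.

Fix an integer $K$ larger than all the weights of $X_1$ and $X_2$. Call a homeomorphism from a line or circle over $X_1$ to one over $X_2$ \emph{admissible} if it multiplies lengths by the constant factor $K$ or by the constant factor $1/K$.

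\begin{lemma}\label{extend}
There is a constant $M$ with the following property. Let $A\subset\wt X_1$ and $B\subset\wt X_2$ be chambers, and let $\phi:\ell\to\ell'$ be an admissible map from a boundary line of $A$ to a boundary line of $B$. Then $\phi$ extends to an $M$-bilipschitz homeomorphism $A\to B$ that is admissible on every boundary line.
\end{lemma}

\begin{proof}
Let $A$ and $B$ lie over chambers $P$ and $Q$ of weights $k$ and $l$. The integers $r=Kl-k$ and $s=Kk-l$ are positive, and
\[
k(Kr+s)=kl(K^2-1)=l(r+Ks).
\]
So the covers $\widehat P=P_{(Kr,\,s)}$ and $\widehat Q=Q_{(r,\,Ks)}$ of Lemma \ref{covers} have equal Euler characteristic. Each has two pairs of boundary circles. Passing from $\widehat P$ to $\widehat Q$ multiplies the lengths in the first pair by $1/K$ and those in the second pair by $K$.

Choose circles $\beta\subset\partial\widehat P$ and $\beta'\subset\partial\widehat Q$ lying over the images of $\ell$ and $\ell'$ in $P$ and $Q$. Take both from the first pair if $\phi$ has factor $1/K$, and both from the second pair otherwise. This is possible because each pair maps onto the whole boundary. Lift $A\to P$ and $B\to Q$ to coverings $A\to\widehat P$ and $B\to\widehat Q$ taking $\ell$ to $\beta$ and $\ell'$ to $\beta'$. Then $\phi$ descends to an admissible map $\beta\to\beta'$. By the classification of surfaces, this map extends to a diffeomorphism $f:\widehat P\to\widehat Q$ that is admissible on all four boundary circles. A lift of $f$ extends $\phi$.

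Up to rotations of $\beta'$, only finitely many maps $\beta\to\beta'$ arise, over all choices. Fix an extension of each. The rotations are realized by partial twists in a collar of $\beta'$, and these are uniformly bilipschitz. So $f$, and hence its lift, can be taken $M$-bilipschitz for a single constant $M$.
\end{proof}

\begin{thm}\label{bilipschitz}
The spaces $\wt X_1$ and $\wt X_2$ are bilipschitz homeomorphic. Consequently, any two groups in $\CS$ are quasi-isometric.
\end{thm}

\begin{proof}
Begin with an admissible map from a line of $\wt X_1$ to a line of $\wt X_2$. Match the four chambers at the first line with the four at the second, and extend over them by Lemma \ref{extend}. The map is admissible on each newly reached line. Match the three unused chambers at each such line with the three at its image, extend again, and continue.

Since both incidence graphs are trees, this defines a bijection $\wt X_1\to\wt X_2$ that takes each chamber onto a chamber by an $M$-bilipschitz map. A geodesic segment in either space is a finite concatenation of segments lying in chambers. Hence the bijection and its inverse are $M$-Lipschitz. The last statement follows from the Milnor--\v{S}varc lemma.
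\end{proof}

{\bf Remark:} The argument in \cite{stark} begins by using commensurability to reduce to the case of separating curves. That reduction is not always available, which is why we treat both kinds of chamber together. When both curves separate, all weights are odd, whereas surfaces of genus two and three glued along non-separating curves have weights $\{1,1,2,2\}$.

\end{document}
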